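\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title{Simply connected quotients of a fake quadric from seven closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
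Szab\'o found an arithmetic fake quadric with two simply connected quotients.
One resolves to a minimal surface of general type with $p_g=0$ and $K^2=4$, and
the other is homeomorphic to $S^4$. His proof uses a computer estimate for a
four-dimensional fundamental domain. This paper gives a proof that needs no
fundamental domain and no generating set. A heat kernel inequality bounds the
index of a normal subgroup in terms of short closed geodesics that it contains.
Seven geodesics and one relation among three involutions are enough.
\end{abstract}

\maketitle

\section{Introduction}

A minimal complex surface of general type with $p_g=q=0$ and $K^2=8$ has the
Betti numbers of $\CP^1\times\CP^1$, and is called a fake quadric. For examples
coming from quaternion algebras see \cite{Shavel,LSV}, and for their holomorphic
quotients see \cite{DR}. Szab\'o \cite{Sz} recently showed that one of these
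surfaces has simply connected quotients. Our aim is a proof of this result whose
numerical part can be checked with a pocket calculator.

We first describe the surface. Let $F=\QQ(t)$, where $t^3-t^2-4t-1=0$, and let
$R=\ZZ[t]$. The real values of $t$ are
$$t_0\approx-1.377203,\qquad t_1\approx-0.273891,\qquad t_2\approx2.651093.$$
The other two roots in $F$ are $s=t^2-2t-2$ and $r=1-s-t$. Let $\cB$ be the
quaternion algebra over $F$ with
$$i^2=a=3t^2-4t-12,\qquad j^2=-2s,\qquad ij=-ji.$$
It is ramified at $t_0$ and split at $t_1,t_2$. So
$\cB^\times/F^\times$ acts on the product $\HH\times\HH$ of two hyperbolic
planes, faithfully on each factor. An element reverses the orientation of a
factor when its reduced norm is negative there. Put
$$\alpha=\frac s2+\frac{tj-ij}4,\qquad
\beta=\frac t2+\frac{-j+(t^2-t)ij}4,\qquad
M=R+R\alpha+R\beta+R\alpha\beta.$$
We will see that $M$ is a maximal order. With $M^1$ its group of elements of
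norm one, let
$$\Lambda=M^1/\{\pm1\},\qquad X=\Lambda\backslash(\HH\times\HH).$$
The following two theorems are due to Szab\'o.

\begin{theorem}\label{thmZ}
The surface $X$ is a fake quadric, and $i$ induces a holomorphic involution
$\iota$ on it. The minimal resolution $Z$ of $X/\iota$ is a simply connected
minimal surface of general type with $p_g=0$ and $K^2=4$. It contains four
disjoint holomorphic spheres of self-intersection $-2$. It is homeomorphic to
$\CP^2\#5\overline{\CP}^2$, but not diffeomorphic to it.
\end{theorem}

\begin{theorem}\label{thmY}
The element $\alpha i$ induces an antiholomorphic involution $\tau$ on $X$. The
smooth $4$-manifold $Y=X/\tau$ is homeomorphic to $S^4$, and the branch locus is
a knotted torus.
\end{theorem}

In both theorems the difficulty is simple connectivity. In \cite{Sz} a computer
bounds the volume of a Dirichlet domain cut out by $138$ words, which shows that
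three given elements generate $\Lambda$. Three relations among them then finish
the calculation. Here we bound the index of the subgroup generated by the
involutions directly. Every term but one in our inequality is positive, so we
only have to exhibit a few elements of this subgroup. No list has to be shown to
be complete.

\begin{remark}
In the basis $e_0,\dots,e_3$ of the order used in \cite{Sz} we have
$$\alpha=[-t-1,-t,t,-1],\qquad \beta=[t^2+t,3t+1,-2t-1,t^2-t].$$
So that order is $M$, and $X$ is the same surface. We take $\Lambda$ as the
definition of the lattice. Its three generators, and the value
$H_1(X;\ZZ)=\ZZ/7$ found in \cite{Sz}, are neither used nor reproved here.
\end{remark}

{\it Earlier work.} The inequality of Section~3 is what remains of Selberg's
hybrid trace formula, see Kelmer \cite[Theorem~$7'$]{Kelmer}, when the
nontrivial spectrum is discarded. We derive it by the method of McKean and Singer
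\cite{MS}. Its use is modeled on Odlyzko's bounds \cite{Odlyzko}, where
small primes that split completely limit the degree of an unramified extension.
Finiteness of the index, with no bound, is a case of Margulis' normal subgroup
theorem, which we do not need. The passage from group theory to topology in
Section~5 follows \cite{Sz,DR}. Simply connected surfaces with $p_g=0$ and
$K^2=4$ were first constructed in \cite{PPS}.

\section{The order and three involutions}

The field $F$ is the cubic subfield of $\QQ(e^{2\pi\sqrt{-1}/13})$. It has
discriminant $169$ and ring of integers $R$. The roots $r,s,t$ are units, and
$$r+s+t=1,\qquad s(1+t)=r(1+s)=t(1+r)=-1.$$
The only prime over $13$ is $\fp=(a)$, and $r\equiv s\equiv t\equiv9$ modulo
$\fp$. We write $\Nm$ for the norm from $F$ to $\QQ$. Using $a(t-t^2)=t+4$ one finds
$$\trd\alpha=\nrd\alpha=s,\qquad \trd\beta=t,\qquad \nrd\beta=1+s,\qquad
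\trd(\alpha\bar\beta)=-s.$$
These numbers lie in $R$, so $M$ is an order and $\alpha,\beta$ are units in it.
The norm of $x+y\alpha+z\beta$ is
$$Q(x,y,z)=x^2+sy^2+(1+s)z^2+sxy+txz-syz.$$
Let $B(u,v)=Q(u+v)-Q(u)-Q(v)$. The reduced discriminant of $M$ is generated by
$$\delta=\nrd(\alpha\beta-\beta\alpha)=\tfrac12\det B=s^2+s+1,$$
and $\Nm\delta=13$. An algebra ramified at exactly one real place is ramified at
some prime. Hence $\cB$ is ramified at $\fp$ and at no other prime, and $M$ is
maximal.

We use two standard facts, see \cite{Shavel} and \cite[Chapters~38, 39]{Voight}.
The group $\Lambda$ is a cocompact lattice in $\PSL_2(\RR)^2$ with dense
projections. For a maximal order over a cubic field, ramified at one real place
and one prime $\fp$, Shimizu's formula for the covolume reads
$4\pi^2|\zeta_F(-1)|(\Nm\fp-1)$. If $\chi$ is a cubic character modulo $13$, then
$$\zeta_F(-1)=-\frac1{12}\Bigl|\frac1{26}\sum_{m=1}^{12}\chi(m)m^2\Bigr|^2=-\frac13,$$
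since the sums of $m^2$ over the three cubic classes are $234,234,182$. So
$\Lambda$ has covolume $16\pi^2$.

From now on we use the same letter for a nonzero quaternion and for its class in
$\cB^\times/F^\times$. The involutions in this group are the classes of trace zero.
Three of them are
$$u_1=i,\qquad u_2=\alpha i,\qquad u_3=\beta i.$$
Conjugation by $i$ sends $\alpha,\beta$ to $\bar\alpha,\bar\beta$, so it preserves
$M$. Then $M+Mi$ is an order, and therefore $i\in M$. Let
$$H=\langle u_1,u_2,u_3\rangle,\qquad G=\langle\Lambda,H\rangle.$$
The square of a unit of $M$ lies in $\Lambda$, so the $u_k$ commute modulo the
normal subgroup $\Lambda$. Their norms are $-a$, $-as$, $-a(1+s)$, with signs
$(+,+)$, $(-,-)$, $(-,+)$ at $(t_1,t_2)$. They are independent modulo squares.
Thus
$$G/\Lambda\cong(\ZZ/2)^3,\qquad \vol(G\backslash(\HH\times\HH))=2\pi^2.$$
In both factors $u_1$ is a half-turn and $u_2$ is a reflection.

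Call $\gamma\in G$ \emph{even} or \emph{odd} according to the $\fp$-adic valuation
of its norm. Each $u_k$ is odd. Put
$$\nu(\gamma)=\trd(\gamma)^2/\nrd(\gamma).$$
This lies in $R$, because $\nu(\gamma)$ is the trace of conjugation by $\gamma$
on $M$. If $\gamma\ne1$, then $F(\gamma)$ is obtained from $F$ by adjoining a square
root of $\nrd(\gamma)(\nu(\gamma)-4)$.

\begin{lemma}\label{even}
The even subgroup of $G$ is torsion-free. In particular, so is $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is even and has prime order $p$. Then
$\nu(\gamma)=2+2\cos(2\pi m/p)$ lies in $F$ for some $m$ prime to $p$. As
$F\neq\QQ(\cos(2\pi/7))$, we get $p=2$ or $3$, and $\nu(\gamma)-4=-4$ or $-3$. Up to
squares, $\nrd(\gamma)$ is a product of powers of $s$ and $1+s$. All four numbers
$-4,-3,s,1+s$ are nonzero squares modulo $\fp$. So $\fp$ splits in the subfield
$F(\gamma)$ of $\cB$. This is impossible, since $\cB$ is ramified at $\fp$.
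\end{proof}

It follows that $X$ is a smooth surface with ample canonical class, $e(X)=4$,
$K_X^2=8$ and $\chi(\cO_X)=1$. Its universal cover is a product of two discs and
the lattice is irreducible, so $q(X)=0$, see \cite{Shavel}. Hence $X$ is a fake
quadric.

To compute in $H$, write $(x,y,z)$ for $xu_1+yu_2+zu_3$. This quaternion has trace
zero and norm $-aQ(x,y,z)$. For such vectors the usual trace identities give
\begin{equation}\label{nu}
\nu(uv)=\frac{B(u,v)^2}{Q(u)Q(v)},\qquad
\nu(uvw)=\frac{\delta\det(u,v,w)^2}{Q(u)Q(v)Q(w)}.
\end{equation}
Conjugation by $u_k$ is, up to sign, the reflection
$v\mapsto v-B(v,u_k)u_k/Q(u_k)$. For $k=1,2,3$ it changes only the $k$th coordinate:
$$x\mapsto-x-sy-tz,\qquad y\mapsto-y-x+z,\qquad z\mapsto-z-(1+t)x+(1+r)y.$$
Marking the $k$th reflection by $k$, we get the following involutions in $H$:
\begin{gather*}
u_1\overset2\to(1,-1,0),\qquad u_1\overset3\to(1,0,-1-t),\qquad u_3\overset2\to(0,1,1),\\
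u_2\overset1\to(-s,1,0)\overset3\to(-s,1,r),\\
u_3\overset1\to(-t,0,1)\overset2\to(-t,1+t,1)\overset1\to(1,1+t,1)\overset2\to(1,-1-t,1).
\end{gather*}

Let $N_k$ be the normal closure of $u_k$ in $G$.

\begin{lemma}\label{relation}
The group $H\cap\Lambda$ is contained in both $N_1$ and $N_2$.
\end{lemma}

\begin{proof}
We have $(-s,1,0)-(0,1,1)+s(1,0,-1-t)=0$. By \eqref{nu} the product of these three
vectors has trace zero. So in $G$
$$(u_1u_2u_1\cdot u_2u_3u_2\cdot u_3u_1u_3)^2=1.$$
Setting $u_1=1$ gives $(u_3u_2)^2=1$, and setting $u_2=1$ gives $(u_1u_3)^2=1$.
Thus the images of $H$ in $G/N_1$ and $G/N_2$ are abelian. A word in the $u_k$
that lies in $\Lambda$ contains each letter an even number of times, so it is
trivial in both images.
\end{proof}

\section{An index estimate}

Write $\gamma',\gamma''$ for the two components of $\gamma\in G$, and $G_\gamma$
for its centralizer. Let $h$ be the heat kernel of $\HH$ at time $2$. If $\gamma'$
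is a nontrivial rotation, then $G_\gamma$ fixes its center, and so acts
discretely on the second factor. In this case put
$$I(\gamma)=\int_{G_\gamma\backslash\HH}h(w,\gamma''w)\,dw>0.$$

\begin{proposition}\label{index}
Let $N\ne1$ be a normal subgroup of $G$ contained in $\PSL_2(\RR)^2$. Then
$$\frac2{[G:N]}\ \ge\ -\pi h(w,w)+\sum_{[\gamma]}I(\gamma).$$
The sum is over the $G$-conjugacy classes in $N$ for which $\gamma'$ is a
nontrivial rotation. If the index is infinite, the left side is zero.
\end{proposition}

\begin{proof}
For $g\in\PSL_2(\RR)$ and $T>0$, let $p^m_T(g,z)$ be the trace at $z$ of the kernel
of $g^*e^{-T\Delta}$ on $m$-forms on $\HH$. The Hodge star gives $p^2_T=p^0_T$, so
the alternating sum is $p_T=2p^0_T-p^1_T$. We use the local
Gauss--Bonnet--Lefschetz formulas, see \cite{MS} and \cite[Section~7.8]{Bismut}.
For every $T$,
\begin{equation}\label{local}
p_T(1,z)=-\frac1{2\pi},\qquad \int_\HH p_T(g,z)\,dz=1,\qquad
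\int_{\langle g\rangle\backslash\HH}p_T(g,z)\,dz=0,
\end{equation}
where $g$ is a nontrivial rotation in the second formula and is hyperbolic in the
third. (These quantities do not depend on $T$. As $T\to0$ they give the
Gauss--Bonnet density, the index of the fixed point, and zero.) Put
$$K^m_T(z,w)=\sum_{\gamma\in N}p_T^m(\gamma',z)\,h(w,\gamma''w).$$
The sum converges absolutely and locally uniformly, by the Gaussian decay of heat
kernels. It is $G$-invariant because $N$ is normal.

Let $\Delta',\Delta''$ be the Laplacians of the two factors. Then $K^m_T$ is the
pointwise trace of the positive operator $e^{-T\Delta'-2\Delta''}$, acting on
$m$-forms along the first factor on $S=N\backslash(\HH\times\HH)$. In particular
$K^1_T\ge0$.

Next we find the limit of $K^0_T$. The projection of $N$ to the second factor is
dense. Indeed, its closure is nontrivial and is normalized by the dense
projection of $\Lambda$, and $\PSL_2(\RR)$ is simple. A function in $L^2(S)$ killed
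by $\Delta'$ depends only on $w$, and is therefore constant. For $x\in S$, let
$f_x\in L^2(S)$ be the kernel of $e^{-\Delta'/2-\Delta''}$ at $x$. It has integral
$1$, and
$$K^0_T(x)=\|e^{-(T-1)\Delta'/2}f_x\|^2\qquad(T\ge1).$$
By the spectral theorem this decreases to $1/\vol(S)$ as $T\to\infty$. Consequently
\begin{equation}\label{limit}
\int_{G\backslash(\HH\times\HH)}(2K^0_T-K^1_T)\ \le\
2\int_{G\backslash(\HH\times\HH)}K^0_T\ \longrightarrow\ \frac2{[G:N]}.
\end{equation}

Unfolding writes the left side as a sum over the $G$-conjugacy classes in $N$ of
$$\int_{G_\gamma\backslash(\HH\times\HH)}p_T(\gamma',z)\,h(w,\gamma''w)\,dz\,dw.$$
We evaluate the terms by \eqref{local}. The identity gives $-\pi h(w,w)$, since $G$
has covolume $2\pi^2$. If $\gamma'$ is a rotation, we integrate first over
$z\in\HH$ and get $I(\gamma)$. If $\gamma'$ is hyperbolic, then $G_\gamma$ is a
cocompact lattice in the product of the centralizers of $\gamma'$ and $\gamma''$.
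The term is then a multiple of the third integral in \eqref{local}, and vanishes.
There are no parabolic elements, since $\cB$ is a division algebra. So the left
side of \eqref{limit} is the right side of the proposition, for every $T$.
\end{proof}

The remaining integrals are the classical ones of the Selberg trace formula, see
\cite[Chapter~10]{Iwaniec}. The Abel transform of $h$ is $c\,e^{-u^2/8}$, where
$c=(8\pi e)^{-1/2}$. Put $W(\gamma)=I(\gamma)/c$. For the identity term,
$$\frac{\pi h(w,w)}c=\frac14\int_0^\infty\frac{u/2}{\sinh(u/2)}\,e^{-u^2/8}\,du
\le\frac{\sqrt{2\pi}}4<0.627.$$
Since $2/c<16.54$, the proposition gives
\begin{equation}\label{main}
\frac{16.54}{[G:N]}\ \ge\ -0.627+\sum_{[\gamma]}W(\gamma).
\end{equation}

The centralizer of $u_1$ fixes a point, so it is finite. By Lemma~\ref{even} it has
order $2$. Using $\cosh(u/2)\le e^{u^2/8}$ we get
\begin{equation}\label{elliptic}
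W(u_1)=\frac14\int_0^\infty\frac{e^{-u^2/8}}{\cosh(u/2)}\,du\ge\frac{\sqrt\pi}4>0.443.
\end{equation}
Finally, suppose that $\gamma''$ is a translation of length $\ell$, and that
$G_\gamma$ is generated by one element, acting on the second factor as a
translation or glide reflection of length $\ell_0$. Then
\begin{equation}\label{hyperbolic}
W(\gamma)=\frac{\ell_0\,e^{-\ell^2/8}}{2\sinh(\ell/2)}.
\end{equation}

\section{Seven closed geodesics}

Call $\gamma\in G$ \emph{mixed} if it has infinite order and $\gamma'$ is a
rotation. Then $\nu(\gamma)$ lies in $(0,4)$ at $t_0$ and $t_1$. By discreteness
$\gamma''$ is a translation or a glide reflection. Its length $\ell$ is given by
$2\cosh\ell=|\nu(\gamma)-2|$, evaluated at $t_2$.

The following table lists seven elements of $H$. The values of $\nu$ come from
\eqref{nu}. In the first five rows $B$ equals $-s$, $-1$, $-(1+s)(1+2t)$, $-(1+s)$
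and $1$. In the last two the determinant is $1$ and $1+t$. Each $\nu$ lies in $(0,4)$
at $t_1$ and outside $[0,4]$ at $t_2$, so all seven elements are mixed. The last two
columns will be explained after Lemma~\ref{classes}.

{\small
$$
\begin{array}{c|l|c|c|c|c|c}
k&\gamma_k&\nu&|\Nm(\nu-4)|&\ell_k&m&\sum W>\\ \hline
1&u_2\,u_3&1+r&5&0.6049&2,4,6&0.506\\
2&u_2\,(-s,1,r)&(t+1)^2&125&2.4196&1&0.380\\
3&u_3\,(-t,1+t,1)&(2t+1)^2&125&3.6294&1&0.116\\
4&(-s,1,r)\,(1,-1-t,1)&-t&65&1.4873&2&0.117\\
5&u_2\,(-t,0,1)&2-t^2&73&1.9291&2&0.044\\
6&u_1\,u_2\,u_3&3-t^2&25&1.7677&\pm2&0.130\\
7&u_1\,(1,-1,0)\,(1,0,-1-t)&t^2+t+1&53&2.1474&\pm2&0.050
\end{array}
$$}

Note that $\gamma_2$ and $\gamma_3$ lie in $\Lambda$ and the others do not, and that
$\gamma_6$ and $\gamma_7$ are odd.

\begin{lemma}\label{short}
Let $\gamma$ be mixed with $\ell<1.3$. Then $\pm(\nu(\gamma)-2)$ is $r-1$, $t$ or
$t+1$. The corresponding lengths are approximately $0.6049$, $0.7865$ and $1.2098$.
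\end{lemma}

\begin{proof}
Write $\theta=\nu(\gamma)-2=n_0+n_1t+n_2s$ with integers $n_0,n_1,n_2$. Its values
at $t_0,t_1$ lie in $(-2,2)$, and its value at $t_2$ has absolute value between $2$
and $4$. So the squares of the three differences of these values have a positive sum
less than $72$. This sum is $26(n_1^2-n_1n_2+n_2^2)$. The form in parentheses does
not represent $2$, so it equals $1$. Hence $\pm\theta$ differs from $r$, $s$ or $t$
by an integer, and the bounds leave only the three listed cases.
\end{proof}

\begin{lemma}\label{classes}
For $m\ne0$ the centralizer of $\gamma_k^m$ in $G$ is generated by $\gamma_k$. The
elements $\gamma_k^m$ with $m>0$, together with $\gamma_6^m$ and $\gamma_7^m$ for
$m<0$, are pairwise non-conjugate in $G$.
\end{lemma}

\begin{proof}
Since $\gamma_k^m$ has nonzero trace, its centralizer consists of the elements of
$G$ represented in the field $F(\gamma_k)$. It acts on the second factor as a
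discrete group of translations along, and possibly the reflection in, one geodesic.
So it is enough to show that it has no involution and that $\gamma_k$ is not a
proper power.

Norms of elements of $G$ have even valuation at every prime other than $\fp$. If
$F(\gamma_k)$ contained an involution of $G$, the same would be true of
$\nu(\gamma_k)-4$. For $k\ne6$ the column of norms rules this out. For $k=6$, the
number $t^2+1$ has norm $25$ and lies in both primes $(5,t\pm2)$, so it has
valuation one at each.

Suppose that $\gamma_k=\gamma^p$ with $p$ prime. Then $\gamma$ is mixed.
\begin{itemize}
\item If $p=2$, then $\gamma_k\in\Lambda$, so $k=2$ or $3$. Since
$\nu(\gamma^2)=(\nu(\gamma)-2)^2$, the number $\nu(\gamma)$ is one of $t+3$, $1-t$,
$2t+3$, $1-2t$. Each lies in a prime over $5$.
\item If $p$ is odd, then $\ell_k/p<1.3$. Comparing the $\ell_k$ with
Lemma~\ref{short} leaves only $k=p=3$. Here $\gamma''$ preserves orientation, so
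$\nu(\gamma)=t+3$, and $\nu(\gamma)-1$ lies in a prime over $5$.
\end{itemize}
Call this prime $\fq$. Represent $\gamma$ by an element of $M$ whose norm is prime
to $5$. The identity $\gamma^2=\trd(\gamma)\gamma-\nrd(\gamma)$ shows in either case
that $\gamma^p$ is a scalar in $M/\fq M$. The two factors of $\gamma_k$ in the table
would then be proportional modulo $\fq$. They are not: $s$ and $t$ are units, and
$u_1,u_2,u_3$ are independent modulo $\fq$ because $2a\delta\notin\fq$. This
proves the first statement.

If a power of $\gamma_k$ is conjugate to a power of $\gamma_l$, then comparing
centralizers shows that $\gamma_k$ is conjugate to $\gamma_l^{\pm1}$. The lengths
give $k=l$, and show that the exponents agree up to sign. It remains to exclude
$y\gamma_ky^{-1}=\gamma_k^{-1}$ for $k=6,7$. Both $y$ and $y\gamma_k$ would
anticommute with the trace-free part of $\gamma_k$, and so would be involutions. By
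Lemma~\ref{even} both would be odd. But then $\gamma_k$ would be even.
\end{proof}

We may therefore compute $W(\gamma_k^m)$ from \eqref{hyperbolic}, with
$\ell_0=\ell_k$ and $\ell=|m|\ell_k$. The last column of the table is the sum over
the listed exponents $m$, rounded down. Its entries add up to $1.343$. In the
same way $W(\gamma_7)+W(\gamma_7^{-1})>0.933$.

\begin{proposition}\label{bounds}
We have $N_1=\langle\Lambda,u_1\rangle$ and $[\Lambda:\Lambda\cap N_2]\le2$.
\end{proposition}

\begin{proof}
All the powers listed in the table lie in $H\cap\Lambda$. By Lemma~\ref{relation}
they lie in $N_1$ and in $\Lambda\cap N_2$. The group $N_1$ also contains $u_1$ and
$\gamma_7^{\pm1}$, since $\gamma_7$ is a product of three conjugates of $u_1$. So
\eqref{main} and \eqref{elliptic} give
\begin{align*}
16.54/[G:N_1]&\ge-0.627+1.343+0.933+0.443=2.092,\\
16.54/[G:\Lambda\cap N_2]&\ge-0.627+1.343=0.716.
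\end{align*}
Hence $[G:N_1]<8$ and $[G:\Lambda\cap N_2]<24$. Now $N_1$ is contained in
$\langle\Lambda,u_1\rangle$, which has index $4$ in $G$, and $\Lambda$ has index $8$.
\end{proof}

\section{Fundamental groups of the quotients}

We use Armstrong's theorem \cite{Armstrong}: if a discrete group of isometries of
$\HH\times\HH$ is generated by elements with fixed points, then the quotient is
simply connected. We also use the holomorphic Lefschetz formula \cite{AB}: a
holomorphic involution of a compact surface with $n$ fixed points, all isolated, has
alternating trace $n/4$ on $H^*(\cO)$.

\begin{proof}[Proof of Theorem~\ref{thmZ}]
By Proposition~\ref{bounds}, the group $\langle\Lambda,u_1\rangle$ is generated by
conjugates of $u_1$. Each of them has a fixed point, so $X/\iota$ is simply
connected.

Every involution in $\langle\Lambda,u_1\rangle$ is a half-turn in both factors. So
the fixed points of $\iota$ are isolated, and since $p_g(X)=q(X)=0$ there are four.
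They give four nodes of $X/\iota$. Resolving a node replaces a cone by a disc bundle
over a sphere of self-intersection $-2$, and does not change the fundamental group.
The class $K_Z$ is the pullback of the canonical class of $X/\iota$, which is ample
and has square $8/2=4$. Thus $Z$ is minimal of general type with $K_Z^2=4$, and
$p_g(Z)\le p_g(X)=0$.

Noether's formula now gives $b_2^+(Z)=1$ and $b_2^-(Z)=5$. The signature is not
divisible by $8$, so the intersection form is odd. By Freedman's theorem
\cite{Freedman}, $Z$ is homeomorphic to $\CP^2\#5\overline{\CP}^2$. A surface of
general type is never diffeomorphic to a rational surface \cite{FM}.
\end{proof}

\begin{lemma}\label{odd}
We have $H^1(X;\ZZ/2)=0$.
\end{lemma}

\begin{proof}
Otherwise $\iota$ fixes a nonzero class. This gives a double cover $X'\to X$ whose
group $\Lambda'$ is normal in $N_1=\langle\Lambda,u_1\rangle$. The group
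$N_1/\Lambda'$ has order $4$ and is generated by images of half-turns. So both lifts
of $\iota$ to $X'$ are involutions with fixed points. Since $\chi(\cO_{X'})=2$, their
Lefschetz numbers are even, and each has at least eight fixed points. But their fixed
sets are disjoint, and only eight points of $X'$ lie over the fixed points of $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmY}]
By Lemma~\ref{odd}, $\Lambda$ has no subgroup of index $2$. So
Proposition~\ref{bounds} gives $N_2=\langle\Lambda,u_2\rangle$. This group is
generated by conjugates of $u_2$, each of which fixes a product of two geodesics.
Hence $Y$ is simply connected and the fixed set $\Sigma$ of $\tau$ is nonempty.

A component of $\Sigma$ is the quotient of the fixed plane of an involution
$u\in\Lambda u_2$ by the centralizer of $u$ in $\Lambda$. No element of $M^1$ has
trace zero, so none anticommutes with $u$. The centralizer therefore lies in $F(u)$
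and acts on the plane by translations. Thus each component is a torus, and
$2e(Y)=e(X)+e(\Sigma)=4$. So $Y$ is a homotopy sphere, and it is homeomorphic to
$S^4$ by \cite{Freedman}.

By Lemma~\ref{odd} the mod $2$ Betti numbers of $X$ add up to $4$. Smith's
inequality gives the same bound for $\Sigma$, which is therefore a single torus. It
is knotted because its double branched cover $X$ has infinite fundamental group,
while that of the unknotted torus is $S^2\times S^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Armstrong} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{AB} M. F. Atiyah, R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. (2) \textbf{88} (1968), 451--491.

\bibitem{Bismut} J.-M. Bismut, \emph{Hypoelliptic Laplacian and orbital integrals}, Ann. of Math. Studies \textbf{177}, Princeton University Press, 2011.

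\bibitem{DR} A. D\v{z}ambi\'c, X. Roulleau, \emph{Automorphisms and quotients of quaternionic fake quadrics}, Pacific J. Math. \textbf{267} (2014), 91--120.

\bibitem{Freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{FM} R. Friedman, J. W. Morgan, \emph{Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. \textbf{6} (1997), 445--479.

\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Graduate Studies in Math. \textbf{53}, Amer. Math. Soc., 2002.

\bibitem{Kelmer} D. Kelmer, \emph{Distribution of holonomy about closed geodesics in a product of hyperbolic planes}, Amer. J. Math. \textbf{134} (2012); arXiv:0911.0329.

\bibitem{LSV} B. Linowitz, M. Stover, J. Voight, \emph{Commensurability classes of fake quadrics}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 48.

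\bibitem{MS} H. P. McKean, I. M. Singer, \emph{Curvature and the eigenvalues of the Laplacian}, J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem{Odlyzko} A. M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem{PPS} H. Park, J. Park, D. Shin, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=4$}, Geom. Topol. \textbf{13} (2009), 1483--1494.

\bibitem{Shavel} I. H. Shavel, \emph{A class of algebraic surfaces of general type constructed from quaternion algebras}, Pacific J. Math. \textbf{76} (1978), 221--245.

\bibitem{Sz} Z. Szab\'o, \emph{Simply connected quotients of fake quadrics}, arXiv:2611.09603 (2026).

\bibitem{Voight} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Math. \textbf{288}, Springer, 2021.

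\end{thebibliography}
\end{document}
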